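\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb R}
\newcommand{\Cplex}{\mathbb C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Aff}{\operatorname{Aff}}
\def\eproof{\hfill$\Box$ \medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cross-ratios and the Weil-Petersson extension to quasifuchsian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bridgeman's theorem that the extension $G$ of the Weil-Petersson metric to quasifuchsian space degenerates exactly on the pure bending vectors at fuchsian points. We write the function whose Hessian is $G$ as an average of relative entropies of Patterson-Sullivan measures on arcs of the limit set. For a null vector this gives a linear equation for the variation of each cross-ratio, which we solve using the symmetry $z\mapsto 1-z$. The argument needs no Markov coding, pressure function, Liv\v sic theorem or asymptotic expansion of eigenvalues.
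\end{abstract}

\section{Statement of results}

Let $S$ be a closed oriented hyperbolic surface, $QF(S)$ its {\em quasifuchsian space} and $F(S)\subseteq QF(S)$ the {\em fuchsian subspace}. We write $J$ for the complex structure that $QF(S)$ inherits as an open set of smooth points in the space of conjugacy classes of representations $\pi_1(S)\to PSL(2,\Cplex)$ (see \cite{Mar74}). At a fuchsian point
$$T_X(QF(S))=T_X(F(S))\oplus J\,T_X(F(S)),$$
and the vectors in the second summand are called {\em pure bending vectors}.

For $X\in QF(S)$ let $h(X)$ be the Hausdorff dimension of the limit set, and let $\mu_X$ be the Patterson-Sullivan geodesic current of $X$, scaled to have length one in $X$. The function $h$ is real-analytic by Ruelle \cite{Rue82}. Bridgeman and Taylor \cite{BT08} showed that the length function $L_{\mu_X}$ is smooth and that $hL_{\mu_X}$ attains its minimum at $X$. They defined the non-negative symmetric form
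$$G_X=(hL_{\mu_X})''(X),$$
which restricts to a multiple of the Weil-Petersson metric on $F(S)$. We give a new proof of the following result.

\medskip
\noindent{\bf Main Theorem} (Bridgeman, \cite{Bri10})
{\em A non-zero vector $v\in T_X(QF(S))$ satisfies $\|v\|_G=0$ if and only if $X\in F(S)$ and $v=Jw$ for some $w\in T_X(F(S))$.}
\medskip

The proof takes place on the limit set. We cut an arc into $N$ pieces of equal measure for $X$, and measure the pieces again for another point $Y$. The average relative entropy of the two resulting probability vectors is a constant multiple of $h(Y)L_{\mu_X}(Y)-h(X)$ (theorem \ref{entropy}). Hence along a null vector the measures on arcs are stationary to first order. This forces $|z|^h$ to be stationary for the cross-ratio $z$ of any four cyclically ordered limit points (theorem \ref{stationary}). Now $1-z$ is also such a cross-ratio. Comparing the two at four concyclic points shows that $h$ is stationary, and then so are $|z|$ and $|1-z|$. This determines the variation of $z$ unless $z$ is real, and the exception accounts for the pure bending vectors.

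\subsection{Background}

Bridgeman's proof has two steps. Following McMullen \cite{McM08}, he uses Bowen's Markov coding to identify $G$ with a multiple of the pressure metric, and deduces that $v$ is null exactly when $(hL_\gamma)'(v)=0$ for all $\gamma$. He then solves these equations by an asymptotic expansion of the eigenvalues of $\alpha^n\beta$ and a case analysis. The vanishing of $G$ on pure bending vectors is equivalent to a theorem of \cite{McM08}.

Bridgeman, Canary, Labourie and Sambarino \cite{BCLS15,BCS18} streamlined and generalized the first step using the thermodynamic formalism of flows. Bray, Canary and Kao \cite{BCK} carried out both steps for groups with parabolics. Sambarino \cite{Sam24} treats variations of lengths for general Zariski dense representations; see \cite[Section 4]{BCS26} for the quasifuchsian case.

Here both steps are replaced. The results we quote are the smoothness and minimality statements above, which underlie the definition of $G$, the standard facts in section \ref{prelim}, and Pinsker's inequality. Thermodynamic formalism lies behind Ruelle's theorem but is not otherwise used. In particular we neither use nor reprove the identification of $G$ with the pressure metric.

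Several ingredients have a history. The affine action in section \ref{ext} is a boundary version of the parametrization of the horocycle flow by Margulis measures, studied by Marcus \cite{Mar75}. Comparing measures on unstable leaves by Jensen's inequality is a standard way to characterize measures of maximal entropy (see \cite{OP04}), and Pinsker's inequality has been used to make this quantitative (see \cite{Ruh}). Reading cross-ratios from the Patterson-Sullivan current goes back to Sullivan \cite{Sul82}, and derivatives of cross-ratios appear in the non-degeneracy argument of \cite{BCLS15}. Our use of the pair $z,1-z$ to fix a scale factor is analogous to Bonahon's characterization of Liouville currents \cite{Bon88}.

\section{Quasifuchsian groups and geodesic currents}
\label{prelim}

\subsection{Quasifuchsian space}

We fix $X\in QF(S)$ and represent it by a group $\Gamma$ whose limit set $\Lambda$ lies in $\Cplex$. Then $\Lambda$ is a quasicircle, and the action of $\Gamma$ on it is topologically conjugate to that of a co-compact fuchsian group on the circle. We orient $\Lambda$ and call a tuple of distinct points {\em positive} if it is in cyclic order. The group $\Gamma$ acts freely, properly discontinuously and co-compactly on the space $\Theta$ of positive triples, the quotient being homeomorphic to the unit tangent bundle of $S$.

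\begin{theorem}{(Ahlfors-Bers, \cite{AB60}; see also \cite{Sul85})}
The points $Y$ near $X$ can be represented by groups with limit sets $\Lambda_Y\subset\Cplex$, with $X$ represented by $\Gamma$, so that the equivariant homeomorphism $\Lambda\to\Lambda_Y$, $x\mapsto x_Y$, given by the marking is holomorphic in $Y$ and continuous in $(x,Y)$.
\end{theorem}

Given $v\in T_X(QF(S))$, we choose a smooth curve $X_t$ with $X_0=X$ and velocity $v$. We write $x_t=x_{X_t}$ and $h_t=h(X_t)$, and for $\gamma\in\Gamma$ we let $\gamma_t$ be the M\"obius map with $\gamma_t(x_t)=(\gamma x)_t$. A dot denotes the derivative at $t=0$. By Cauchy's formula, $\dot x$ is a continuous function of $x$, and $x_t=x+t\dot x+O(t^2)$ uniformly on $\Lambda$. The definition of $G$ gives
\begin{equation}
h_tL_{\mu_X}(X_t)-h_0=\tfrac12\|v\|_G^2\,t^2+O(|t|^3).
\label{taylor}
\end{equation}

A quadruple $q=(a,b,c,d)$ of distinct points of $\Lambda$ has a {\em cross-ratio function}
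$$z_q(Y)=\frac{(a_Y-d_Y)(b_Y-c_Y)}{(a_Y-c_Y)(b_Y-d_Y)}\in\Cplex-\{0,1\}.$$
It is holomorphic in $Y$ and real at fuchsian points.

\begin{lemma}
If $z_q'(v)=0$ for all positive $q$, then $v=0$. When $X\notin F(S)$, it suffices to assume this for those positive $q$ with $z_q(X)\notin\Real$.
\label{coords}
\end{lemma}

\noindent{\bf Proof:} Reordering $q$ changes $z_q$ by a real M\"obius map, so we may ignore the word positive. Conjugate smoothly so that three limit points stay at $0,1,\infty$. Then $(x,y,\infty,0)$ has cross-ratio $x_t/y_t$. Under the first hypothesis, taking $y=1$ gives $\dot x=0$ for all $x$. Under the second, it gives $\dot x=0$ for all non-real $x\in\Lambda$. Such a point exists as $X\notin F(S)$, and taking it as $y$ gives $\dot x=0$ for real $x$ too. A M\"obius map is a smooth function of three points and their images, so in both cases $\dot\gamma=0$ for all $\gamma$. Thus $v=0$.
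\eproof

\subsection{Geodesic currents and length functions}

Let $\Lambda^{(2)}$ be the space of ordered pairs of distinct points of $\Lambda$. We regard a {\em geodesic current} as a locally finite Borel measure on $\Lambda^{(2)}$, invariant under $\Gamma$ and under exchanging the two points. Currents form a space ${\cal C}(S)$ with the weak$^*$ topology. The current of a primitive element $\gamma\in\Gamma$ gives mass $1/2$ to each orientation of each translate of its axis. We write $L_\gamma(Y)$ for the translation length of $\gamma$ at $Y$.

\begin{theorem}{(Bonahon, \cite{Bon88}; Bridgeman-Taylor, \cite{BT08})}
The positive multiples of currents of primitive elements are dense in ${\cal C}(S)$. The assignment $r\gamma\mapsto rL_\gamma$ extends to a continuous map $\mu\mapsto L_\mu$ from ${\cal C}(S)$ to the smooth functions on $QF(S)$ with the $C^\infty$-topology.
\label{currents}
\end{theorem}

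\subsection{Patterson-Sullivan measure}

\begin{theorem}{(Sullivan, \cite{Sul79})}
There is a unique probability measure $\sigma$ on $\Lambda$ such that
$$\sigma(\gamma A)=\int_A|\gamma'|^{h(X)}\,d\sigma$$
for all $\gamma\in\Gamma$ and Borel sets $A\subseteq\Lambda$. A disk of radius $r\le\diam\Lambda$ centered on $\Lambda$ has measure between two fixed positive multiples of $r^{h(X)}$.
\label{PS}
\end{theorem}

In particular $\sigma$ has full support and no atoms. We let $\sigma_t$ be the corresponding measure for $X_t$, pulled back to $\Lambda$ by $x\mapsto x_t$. Up to scale, the {\em Patterson-Sullivan current} of $X_t$ is
\begin{equation}
\frac{d\sigma_t(x)\,d\sigma_t(y)}{|x_t-y_t|^{2h_t}}.
\label{PScurrent}
\end{equation}

We will use that there is an $\epsilon>0$ such that every closed arc $I\subset\Lambda$ satisfies
\begin{equation}
\sigma_0(I)\ge \epsilon\,(\diam I)^{h_0}.
\label{arc}
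\end{equation}
Indeed, let $r=\diam I$. Being connected, $I$ contains a point $x$ at distance at least $r/4$ from both endpoints. As $\Lambda$ is a quasicircle, there is a constant $K$ such that any $x,y\in\Lambda$ bound an arc of diameter at most $K|x-y|$ (Ahlfors, \cite{Ahl63}). So $I$ contains every point of $\Lambda$ at distance less than $r/(4K)$ from $x$, and theorem \ref{PS} applies.

\section{Relative entropy and the Weil-Petersson extension}
\label{ext}

\subsection{Affine action on triples}

For $\xi\in\Lambda$ we define a measure on $\Lambda-\{\xi\}$ by
$$d\nu_t^\xi(x)=\frac{d\sigma_t(x)}{|x_t-\xi_t|^{2h_t}}.$$
For $\tau=(\xi,a,b)\in\Theta$ we let $I_\tau$ be the closed arc from $a$ to $b$ that avoids $\xi$, and put $\ell_t(\tau)=\nu_t^\xi(I_\tau)$. This is a positive continuous function of $\tau$. The M\"obius identity $|\gamma x-\gamma\xi|^2=|\gamma'(x)||\gamma'(\xi)||x-\xi|^2$ gives
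\begin{equation}
\ell_t(\gamma\tau)=|\gamma_t'(\xi_t)|^{-h_t}\,\ell_t(\tau).
\label{scale}
\end{equation}

By (\ref{arc}), an arc of diameter $r$ ending at $\xi$ has $\nu_0^\xi$-measure at least $\epsilon r^{-h_0}$. Letting $r\to0$, we see that both ends of $\Lambda-\{\xi\}$ have infinite measure. So we can identify $(\Lambda-\{\xi\},\nu_0^\xi)$ with the oriented line $\Real$ and its Lebesgue measure, uniquely up to translation.

Let $\Aff$ be the group of maps $g(u)=p+ru$ with $p\in\Real$ and $r>0$. It acts on $\Theta$ on the right by the formula, read in this line,
$$(\xi,a,b)g=\big(\xi,\ a+g(0)(b-a),\ a+g(1)(b-a)\big).$$
Each $g$ acts continuously, since signed $\nu_0^\xi$-length is continuous in $\xi$ and the endpoints and is strictly monotone in each endpoint. By (\ref{scale}), each $\gamma\in\Gamma$ maps $\Lambda-\{\xi\}$ affinely to $\Lambda-\{\gamma\xi\}$, so the actions of $\Aff$ and $\Gamma$ commute. Again by (\ref{scale}), the ratio $\ell_t(\tau g)/\ell_t(\tau)$ is a continuous function on the compact space $\Theta/\Gamma$.

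The coordinates $(\xi,a,s)$, where $s=\log\ell_0(\tau)$, identify $\Theta$ with $\Lambda^{(2)}\times\Real$. For any current $\mu$ the measure $\mu\times ds$ is $\Gamma$-invariant, and descends to a finite measure $\hat\mu$ on $\Theta/\Gamma$.

\begin{lemma}
If $g(u)=ru$ and $\mu\in{\cal C}(S)$, then
$$\int\log\frac{\ell_t(\tau g)}{\ell_t(\tau)}\,d\hat\mu(\tau)=h_tL_\mu(X_t)\log r.$$
In particular, taking $t=0$, the mass of $\hat\mu$ is $h_0L_\mu(X)$.
\label{length}
\end{lemma}

\noindent{\bf Proof:} Using a partition of unity, we can write the left side as the $\mu$-integral of a fixed continuous function with compact support. Both sides are therefore continuous and homogeneous in $\mu$. By theorem \ref{currents}, we may assume that $\mu$ is the current of a primitive element $\gamma$.

Let $\xi$ and $a$ be the repelling and attracting fixed points of $\gamma$. Put $f(s)=\log\ell_t(\xi,a,s)$, $A=h_0L_\gamma(X)$ and $B=h_tL_\gamma(X_t)$. By (\ref{scale}), $\gamma$ acts on the line over $(\xi,a)$ by $s\mapsto s-A$, and $f(s-A)=f(s)-B$. So $f(s)-Bs/A$ has period $A$, and
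$$\int_0^A\big(f(s+\log r)-f(s)\big)\,ds=B\log r.$$
The other orientation of the axis gives the same value, and each has weight $1/2$.
\eproof

\subsection{The entropy formula}

Let $P_t^\tau$ be the restriction of $\nu_t^\xi$ to $I_\tau$, normalized to be a probability measure. Given $N\ge2$, we cut $I_\tau$ into consecutive arcs $I_1,\ldots,I_N$ of $P_0^\tau$-measure $1/N$ and define the {\em relative entropy}
$$E_{t,N}(\tau)=\sum_{i=1}^N\frac1N\log\frac{1/N}{P_t^\tau(I_i)}.$$
This is a $\Gamma$-invariant function of $\tau$. Pinsker's inequality for probability vectors (see \cite[Lemma 12.6.1]{CT91}) states that
\begin{equation}
\Big(\sum_{i=1}^N\Big|P_t^\tau(I_i)-\frac1N\Big|\Big)^2\le 2E_{t,N}(\tau).
\label{pinsker}
\end{equation}

\begin{theorem}
For every $N\ge2$,
$$h_tL_{\mu_X}(X_t)-h_0=\frac1{\log N}\int E_{t,N}\,d\hat\mu_X.$$
\label{entropy}
\end{theorem}

\noindent{\bf Proof:} By (\ref{PScurrent}), $\mu_X\times ds$ is a constant multiple of $d\sigma_0(\xi)\,d\nu_0^\xi(a)\,ds$. For fixed $\xi$, the map $g(u)=p+ru$ acts by $(a,s)\mapsto(a+pe^s,s+\log r)$, which preserves Lebesgue measure. Thus $\Aff$ preserves $\hat\mu_X$, and it follows that
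$$\chi(g)=\int\log\frac{\ell_t(\tau g)}{\ell_t(\tau)}\,d\hat\mu_X(\tau)$$
is a homomorphism from $\Aff$ to $\Real$.

Each map $g_i(u)=(i-1+u)/N$ has a fixed point, and so is conjugate in $\Aff$ to $u\mapsto u/N$. By lemma \ref{length}, $\chi(g_i)=-h_tL_{\mu_X}(X_t)\log N$. Since $P_t^\tau(I_i)=\ell_t(\tau g_i)/\ell_t(\tau)$ and $\hat\mu_X$ has mass $h_0$, we obtain
$$\int E_{t,N}\,d\hat\mu_X=-h_0\log N-\frac1N\sum_{i=1}^N\chi(g_i)=\big(h_tL_{\mu_X}(X_t)-h_0\big)\log N.$$
\eproof

\section{Positive-definite locus for $G$}

We first show that a null vector satisfies one equation for each cross-ratio. We write $P(\phi)$ for the integral of a function $\phi$ against a measure $P$.

\begin{theorem}
If $\|v\|_G=0$, then $(h\log|z_q|)'(v)=0$ for every positive quadruple $q$.
\label{stationary}
\end{theorem}

\noindent{\bf Proof:} In this proof $t$ tends to zero along the sequence $t=2^{-j}$, and we take $N=t^{-4}$. By (\ref{taylor}) and theorem \ref{entropy},
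$$\int t^{-2}E_{t,N}\,d\hat\mu_X=O(t\log N)=O(j2^{-j}).$$
This is summable in $j$ and the integrands are non-negative. So $E_{t,N}(\tau)=o(t^2)$ for $(\mu_X\times ds)$-almost every $\tau\in\Theta$. We call such a triple {\em good}.

Fix a good triple $\tau$. Since $\sigma_0\le(\diam\Lambda)^{2h_0}\nu_0^\xi$, each of the arcs $I_i$ has $\sigma_0$-measure $O(1/N)$. As $h_0\le2$, (\ref{arc}) gives $\max_i\diam I_i=O(N^{-1/2})=O(t^2)$. Let $\phi$ be a Lipschitz function on $I_\tau$. Approximating $\phi$ on each $I_i$ by one of its values there and applying (\ref{pinsker}), we get
\begin{equation}
|P_t^\tau(\phi)-P_0^\tau(\phi)|\le\sup|\phi|\,\sqrt{2E_{t,N}(\tau)}+O(t^2)=o(t).
\label{still}
\end{equation}
By uniform approximation, $P_t^\tau(\phi)\to P_0^\tau(\phi)$ for every continuous $\phi$.

Now let $q=(a,b,c,d)$ be a positive quadruple such that $(c,a,b)$ and $(d,a,b)$ are both good. These triples have the same arc $I$, and we call their probability measures $P_t$ and $Q_t$ respectively. By definition,
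$$Q_t(\phi)=\frac{P_t(\rho_t\phi)}{P_t(\rho_t)},\qquad\mbox{where }\ \rho_t(x)=\left|\frac{x_t-c_t}{x_t-d_t}\right|^{2h_t}.$$
On $I$, the function $\rho_0$ is positive and Lipschitz, and $\rho_t=\rho_0(1+t\psi+O(t^2))$ uniformly, where $\psi=\frac{d}{dt}\big|_{t=0}\log\rho_t$ is continuous. For Lipschitz $\phi$, applying (\ref{still}) to $P_t$ gives
\begin{align*}
P_t(\rho_t\phi)&=P_0(\rho_0\phi)+tP_0(\rho_0\psi\phi)+o(t)\\
&=P_0(\rho_0)\big(Q_0(\phi)+tQ_0(\psi\phi)+o(t)\big).
\end{align*}
Dividing by the same expression for $\phi=1$,
$$Q_t(\phi)=Q_0(\phi)+t\big(Q_0(\psi\phi)-Q_0(\psi)Q_0(\phi)\big)+o(t).$$
But (\ref{still}) also applies to $Q_t$, so the coefficient of $t$ vanishes for every Lipschitz $\phi$. As $Q_0$ has full support, $\psi$ is constant on $I$. Since $\rho_t(b)/\rho_t(a)=|z_q(X_t)|^{2h_t}$, we conclude that
$$2(h\log|z_q|)'(v)=\psi(b)-\psi(a)=0.$$

Finally, $ds=d\nu_0^\xi(b)/\ell_0(\tau)$, so $\mu_X\times ds$ has the same null sets in $\Theta$ as $\sigma_0^3$. By Fubini's theorem, the argument above applies to $\sigma_0^4$-almost every positive quadruple. These are dense among positive quadruples, and $(h\log|z_q|)'(v)$ is continuous in $q$.
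\eproof

We next remove $h$ from these equations.

\begin{lemma}
If $(h\log|z_q|)'(v)=0$ for every positive $q$, then for every positive $q$ the numbers $z=z_q(X)$ and $\dot z=z_q'(v)$ satisfy
$$\Re\left(\frac{\dot z}{z}\right)=\Re\left(\frac{\dot z}{z-1}\right)=0.$$
\label{plane}
\end{lemma}

\noindent{\bf Proof:} The cyclic shift $(a,b,c,d)\mapsto(b,c,d,a)$ preserves positivity and replaces $z_q$ by $1-z_q$. So with $k=-h'(v)/h(X)$, the hypothesis gives
\begin{equation}
\Re\left(\frac{\dot z}{z}\right)=k\log|z|,\qquad\Re\left(\frac{\dot z}{z-1}\right)=k\log|1-z|.
\label{pair}
\end{equation}
We must show that $k=0$. The space of positive quadruples on a Jordan curve is connected, and the shift reverses the sign of $\Im z$. Therefore $z$ is real for some $q$. For this $q$, eliminating $\Re\dot z$ from (\ref{pair}) gives
$$k\,\big(z\log|z|+(1-z)\log|1-z|\big)=0.$$
The second factor is negative for $0<z<1$. For $z>1$ it equals $\log z+(z-1)\log\frac{z}{z-1}$, which is positive, and by symmetry it is positive for $z<0$. Thus $k=0$.
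\eproof

\noindent{\bf Proof of main theorem:}

Let $v\neq0$ and $\|v\|_G=0$. By theorem \ref{stationary} and lemma \ref{plane}, both $\dot z/z$ and $\dot z/(z-1)$ are purely imaginary for every positive $q$. If $\dot z\ne0$, then their ratio $(z-1)/z$ is real, and so is $z$. Thus $\dot z=0$ whenever $z\notin\Real$. As $v\neq0$, lemma \ref{coords} shows that $X\in F(S)$.

Write $v=u+Jw$ with $u,w\in T_X(F(S))$. Then $\dot z=z_q'(u)+iz_q'(w)$, where $z$, $z_q'(u)$ and $z_q'(w)$ are real. As $\dot z/z$ is purely imaginary, $z_q'(u)=0$ for every positive $q$. By lemma \ref{coords}, $u=0$ and $v=Jw$.

\medskip

Conversely, let $X\in F(S)$ and $v=Jw$ with $w\in T_X(F(S))$. If $\gamma$ has attracting and repelling fixed points $\gamma^+,\gamma^-$ and $x$ is any other limit point, then $L_\gamma=\log|z_q|$ for $q=(\gamma x,x,\gamma^+,\gamma^-)$. Hence $L_\gamma'(v)=\Re\big(iz_q'(w)/z_q(X)\big)=0$. By theorem \ref{currents}, $L_\mu'(v)=0$ for every current $\mu$.

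Let $m_t$ be the Patterson-Sullivan current of $X_t$, scaled so that $L_{m_t}(X)=1$. As $t\to0$ we have $|\gamma_t'(x_t)|^{h_t}\to|\gamma'(x)|^{h_0}$ uniformly on $\Lambda$ for each $\gamma$. So every weak$^*$ limit of the $\sigma_t$ obeys the transformation rule of theorem \ref{PS}, and by uniqueness $\sigma_t\to\sigma_0$. By (\ref{PScurrent}) and theorem \ref{currents}, $m_t\to\mu_X$.

The function $hL_{m_t}$ attains its minimum at $X_t$, so $h_tL_{m_t}(X_t)\le h_0$. Therefore
$$0\le h_tL_{\mu_X}(X_t)-h_0\le h_tf_t(t),\qquad\mbox{where }\ f_t(s)=L_{\mu_X}(X_s)-L_{m_t}(X_s).$$
We have $f_t(0)=f_t'(0)=0$, and by theorem \ref{currents}, $f_t''\to0$ uniformly near $s=0$ as $t\to0$. Thus $f_t(t)=o(t^2)$, and (\ref{taylor}) gives $\|v\|_G=0$.
\eproof

\end{document}
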